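\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,indentfirst,sectsty}
\sectionfont{\centering}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FDP}{\mathrm{FDP}}

\title{\bf\large A Poisson Bound for Non-overlapping Discoveries,\\
with False Discovery Rate Control for Driver Nodes and Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent When hypotheses are nested or overlap, one signal produces many rejections. Investigators then report a non-overlapping list, such as the driver taxa of a microbiome study or the clusters found by a scan. The number of false entries is often treated as approximately Poisson. We prove that the Poisson law is an exact upper bound whenever the dependency graph of the null statistics is chordal. This covers arbitrary statistics computed on the clades of a tree, on its connected subtrees, or on the intervals of a sequence of independent observations. If a threshold has family-wise error rate $\pi$, the number of non-overlapping false rejections is stochastically at most Poisson with mean $-\log(1-\pi)$. Its factorial moments are also at most those of a Poisson variable with its own mean. These bounds convert the calibration of a scan into finite-sample control of the false discovery rate, simultaneously for all non-overlapping lists that pass our thresholds. They also show that the usual plug-in rule at level $q$ has worst-case false discovery rate asymptotic to $q\log(1/q)$. Finally, we give an explicit procedure that controls the false discovery rate among driver nodes on any tree and pinpoints them at the optimal signal strength for sparse alternatives.

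\section{Introduction}

The false discovery rate (FDR) of Benjamini and Hochberg (1995) describes a list of findings, and its control can be lost when the list is shortened. Li, Hu and Satten (2019) developed a bottom-up method for hypotheses on a tree. Its main scientific output is the list of \emph{driver} nodes, the detected nodes with no detected ancestor. Their guarantee applies to the set of all detected nodes. It does not pass to the drivers, because hundreds of correct detections may collapse into one driver while each scattered error remains a driver of its own. In Section 3.1 we give an example in which the FDR among their drivers is, in the limit, at least $1-2q$ at nominal level $q$.

Several methods address non-redundant lists directly. Yekutieli (2008) bounded the FDR among the lowest rejected nodes, assuming independent $p$-values throughout the tree. The Focused BH method of Katsevich, Sabatti and Bogomolov (2023) requires either independent $p$-values, or positive dependence and a list that cannot shrink as rejections are added. Neither condition holds for drivers, for which a more conservative variant is needed. Nguyen and Fithian (2025) obtained FDR control from independent sets in a dependency graph, and Gablenz and Sabatti (2023) used $e$-values. The latter three guarantees divide an error budget among all candidate hypotheses, however strongly the candidates overlap.

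For the family-wise error rate (FWER), overlap is handled by calibrating the largest statistic (Westfall and Young, 1993; Kulldorff, Fang and Walsh, 2003). The corresponding idea for the FDR rests on the Poisson clumping heuristic (Aldous, 1989). Siegmund, Zhang and Yakir (2011) developed it under the assumptions that the number of false clusters is Poisson and is independent of the number of true clusters. Katsevich et al.\ (2023) proposed to calibrate by the mean length of the list under the global null hypothesis, and left the error control of that proposal open. We show that on trees and intervals neither assumption of Siegmund et al.\ is needed to obtain a finite-sample guarantee. Either calibration, by the FWER or by the mean, already implies Poisson bounds at every threshold. We need no assumption on the non-null statistics and no positive dependence.

The closest probability results are of two kinds. Janson (1990) and Baron and Kahn (2019) gave Poisson-type bounds for the number of events that occur independently or disjointly. Their parameter is the sum of the probabilities of all the events, which ignores clumping. For renewal processes whose waiting times are new better than used, a Poisson bound in terms of the cumulative hazard is classical (Marshall and Proschan, 1972; Barlow and Proschan, 1975, Chapter 6). Our proof carries that renewal argument from the line to chordal graphs. Such graphs have been used to bound the probability of a union by Dohmen (2010) and Pegden (2012).

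Section 2 states the Poisson bounds and derives testing procedures from them. Section 3 studies error rates and power for driver nodes. Section 4 discusses limitations and an open problem. All proofs are in the Appendix.

\section{Methods}

\subsection{Preliminaries}

Let $\{H_v:v\in V\}$ be a finite family of hypotheses and let $G$ be a graph on $V$. A list $\R\subseteq V$ is \emph{compatible} if no two of its members are adjacent. We call $G$ a \emph{dependency graph} for random variables or events indexed by $V$ if, whenever two disjoint subsets of $V$ have no edge between them, the two corresponding collections are independent.

The graph is \emph{chordal} if its vertices can be ordered so that the later neighbors of each vertex are all adjacent to one another. This is equivalent to having no induced cycle of length four or more (Fulkerson and Gross, 1965). Induced subgraphs of chordal graphs are chordal.

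Our main example is as follows. Attach independent data to the nodes of a rooted tree. Let each hypothesis correspond to a connected subtree, and test it by any statistic of the data in that subtree. Join two hypotheses when their subtrees intersect. This gives a dependency graph, and compatible lists are the non-overlapping ones. The graph is chordal (Gavril, 1974). Indeed, if subtrees are ordered by decreasing depth of their top node, all later neighbors of a subtree contain its top node.

The example includes the \emph{clades} of a taxonomy, each consisting of a node and all its descendants. It includes clades from which some subclades have been removed, as in the modified null hypothesis of Li et al.\ (2019). Taking the tree to be a path gives all intervals of a sequence. Locally dependent observations are accommodated by adding edges, and any graph can be made chordal by adding more. The cost is that fewer lists are compatible.

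The false discovery proportion $\FDP(\R)$ is the fraction of the members of $\R$ that are true null hypotheses, with $\FDP(\emptyset)=0$. The FDR of a procedure is the expected FDP of its list. We write
\[
(j)_k=j(j-1)\cdots(j-k+1),\qquad F_k(x)=\Pr\{\mathrm{Poisson}(x)\ge k\}.
\]

\subsection{Counting Non-overlapping False Discoveries}

Our main result concerns arbitrary events. In applications, $A_v$ is the event that the true null hypothesis $H_v$ is rejected at a fixed threshold.

\begin{theorem}
Suppose that the events $\{A_v:v\in V\}$ have a chordal dependency graph. Let $N$ be the size of the largest compatible list all of whose events occur. Put $\lambda=-\log\Pr(N=0)$ and $\nu=\E N$. Then, for every $k\ge1$,
\begin{align}
\Pr(N\ge k)&\le F_k(\lambda),\label{eq:a}\\
\E\{(N)_k\}&\le \nu^k.\label{eq:b}
\end{align}
In particular, $\nu\le\lambda$.
\end{theorem}

Appendix A.1 contains the proof. For example, at a threshold whose FWER is one half, the probability of three or more non-overlapping false findings is below $0.034$, whatever the tree and the statistics. Neither bound can be improved, since both are attained in the limit by many independent rare events.

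Inequality \eqref{eq:a} fails for the smallest non-chordal graph. On nine equally likely outcomes, take
\[
A_1=\{1,2,3,4,5,6\},\quad A_3=\{1,2,3,4,7,8\},
\]
\[
A_2=\{1,2,5,6,7,8\},\quad A_4=\{3,4,5,6,7,8\}.
\]
Then $A_1$ is independent of $A_3$ and $A_2$ is independent of $A_4$, so the four-cycle is a dependency graph. Here $\lambda=\log9$ and $\Pr(N\ge2)=8/9$, whereas $F_2(\lambda)<0.65$.

To use Theorem 1, give each hypothesis a score $\Lambda_v\in[0,\infty]$, with small values indicating evidence against it. Let $N(t)$ be the size of the largest compatible list of \emph{true null} hypotheses with scores at most $t$. We consider the following conditions.
\begin{itemize}
\item[(C1)] The restriction of $G$ to the true null hypotheses is a chordal dependency graph for their scores.
\item[(C2)] $\E N(t)\le t$ for every $t\ge0$.
\item[(C3)] $\Pr\{N(t)=0\}\ge e^{-t}$ for every $t\ge0$.
\end{itemize}
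Condition (C3) says that the numbers $1-e^{-\Lambda_v}$ are FWER-adjusted $p$-values. By Theorem 1, (C1) and (C3) imply (C2).

Suppose, for instance, that statistics $T_v$ have a known joint law $P_0$ under the global null hypothesis, and that the true null statistics always have the joint law that $P_0$ gives them. If $t_v$ is the observed value of $T_v$, then
\[
\Lambda_v=-\log P_0\big(\max_wT_w<t_v\big)
\]
satisfies (C3). Alternatively, let $\nu_0(c)$ be the mean, under $P_0$, of the largest number of compatible hypotheses with statistics at least $c$. Then $\Lambda_v=\nu_0(t_v)$ satisfies (C2). Both scores are fixed transformations of $T_v$, so they preserve the dependency graph. The second is easier to approximate by simulation when there are many discoveries.

\subsection{Testing to Control FDR: Simple (Plug-in) Proposal}

Given thresholds $t_1,t_2,\ldots$, we call a nonempty list $\R$ \emph{admissible} if it is compatible and $\Lambda_v\le t_{|\R|}$ for all $v\in\R$. The empty list is also admissible. The analogue of the Benjamini--Hochberg method takes $t_k=qk$, so that the estimated number of false entries is at most $q$ times the length of the list. This is the rule behind the proposals of Siegmund et al.\ (2011) and Katsevich et al.\ (2023).

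\begin{theorem}
Assume (C1) and (C2), and let $t_k=qk$ with $0<q\le1/4$. Then
\[
\E\Big\{\max_{\R\ \mathrm{admissible}}\FDP(\R)\Big\}\le q\{\log(1/q)+e+1\}.
\]
Conversely, consider the procedure on a tree that reports the lowest nodes with score at most $qk$, using the largest $k$ for which there are at least $k$ of them. As $q\to0$, there are trees and scores satisfying (C1) and (C2) for which its FDR is at least $\{1-o(1)\}q\log(1/q)$.
\end{theorem}

Thus the plug-in rule has a guarantee that does not depend on the number of hypotheses, although it need not hold its nominal level. The proof, in Appendix A.2, combines Theorem 1 with the integration argument of Su (2018), who found the same order for ordinary $p$-values with positively dependent nulls.

The upper bound also applies when adjacent rejections are merged into clusters, a cluster being false if all its members are. To see this, choose one member of each cluster, non-null when possible. The chosen members form a compatible list with the same FDP as the list of clusters.

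\subsection{Testing to Control FDR: Full (Simultaneous) Procedure}

The logarithm in Theorem 2 can be avoided by changing the thresholds. Fix $\alpha,\gamma\in(0,1)$ and positive numbers $\alpha_j$ with sum $\alpha$. Our default is $\alpha_j=\alpha/\{j(j+1)\}$. Define
\begin{equation}\label{eq:t}
g_j=\max_{1\le k\le j}\{\alpha_j\,(j)_k\}^{1/k},\qquad
t_k=\max\{g_j:1\le j\le\gamma k+1\}.
\end{equation}
When (C3) holds, we may replace $g_j$ by the $\alpha_j$-quantile of the $\mathrm{Gamma}(j,1)$ distribution, which is at least as large.

\begin{theorem}
Assume (C1) and (C2), and also (C3) if gamma quantiles are used.
\begin{itemize}
\item[(a)] With probability at least $1-\alpha$, every list admissible for \eqref{eq:t} has FDP at most $\gamma$. Hence any rule for choosing an admissible list has FDR at most $\gamma+(1-\gamma)\alpha$.
\item[(b)] If $\log(1/\alpha_j)=o(j)$, then $t_k/k\to\gamma$.
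\item[(c)] Suppose that some nonnegative thresholds $(t_k)$ give FDR at most $q<1$ for every choice of admissible list in every problem satisfying (C1) and (C3). Then $\gamma^*=\limsup t_k/k$ satisfies
\begin{equation}\label{eq:trade}
1-(1-\gamma^*)e^{-t_1}\le q.
\end{equation}
Every positive pair $(t_1,\gamma^*)$ for which \eqref{eq:trade} is strict is attained, with FDR at most $q$, by \eqref{eq:t} with gamma quantiles.
\end{itemize}
\end{theorem}

The proof is in Appendix A.3. The passage from bounds on the number of errors to simultaneous bounds on the FDP is standard (Genovese and Wasserman, 2006; Blanchard, Neuvial and Roquain, 2020). Theorem 1 supplies the bounds for overlapping hypotheses.

By part (a), an investigator may inspect the data before choosing the highest nodes, the lowest nodes, or a mixture of taxonomic ranks. By part (b), long lists are judged almost as they would be by the plug-in rule at level $\gamma$. Part (c) shows that this freedom makes some division of the error budget between short and long lists unavoidable. It also identifies the best possible division.

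\subsection{Testing Beyond a Single Tree}

Gene sets, windows in an image, and clades from several competing trees may overlap in a non-chordal pattern. For one-sided statistics they can be divided into chordal classes, which are calibrated separately.

\begin{theorem}
Let $X_1,\ldots,X_n$ be independent real random variables. Let each $A_v$ be an increasing event determined by $\{X_i:i\in S_v\}$, and join $v$ and $w$ when $S_v$ and $S_w$ intersect. Partition $V$ into classes that each induce a chordal graph, and let $\lambda_c$ and $\nu_c$ be the quantities of Theorem 1 for class $c$. Then the count $N$ for the whole family satisfies
\[
\Pr(N\ge k)\le F_k\Big(\sum_c\lambda_c\Big),\qquad
\E\{(N)_k\}\le\Big(\sum_c\nu_c\Big)^k .
\]
\end{theorem}

The proof, in Appendix A.4, uses the splitting argument of van den Berg and Kesten (1985) in the manner of Baron and Kahn (2019). Suppose that, for every $t$, the events $\{\Lambda_v\le t\}$ of the true nulls are of this form and have $\sum_c\nu_c\le t$. Then the upper bound of Theorem 2 and Theorem 3(a) with thresholds \eqref{eq:t} remain valid, because their proofs use only the factorial moments.

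\subsection{Testing for Driver Nodes}

We now give a procedure for dense signals that requires no simulation. Consider any tree with $n\ge3$ leaves, and let $m_v$ be the number of leaves in the clade of $v$. Suppose that the leaves carry independent statistics $Y_i$ with means $\mu_i$, and that
\begin{equation}\label{eq:subg}
\E\exp\{\theta(Y_i-\mu_i)\}\le e^{\theta^2/2}\quad\text{for all real }\theta .
\end{equation}
Write $\bar Y_v$ and $\bar\mu_v$ for averages over the clade. For a chosen constant $\mu_0$, we test $H_v:\bar\mu_v\le\mu_0$. A \emph{true driver} is a non-null node all of whose ancestors are null.

Gaussian $Z$-scores satisfy \eqref{eq:subg}. So does $Y_i=2\,\I(p_i\le u)$, by Hoeffding's lemma, where $p_i$ is a valid $p$-value for leaf $i$ and $u\in(0,1)$. In that case, take $\mu_0=2\{u+\rho(1-u)\}$. Then $H_v$ holds whenever at most a fraction $\rho$ of the clade is associated with the trait, however strong those associations are. FDR control therefore extends to the claims that more than a fraction $\rho$ of each reported taxon is associated.

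Put $r=1+1/\log n$ and $L=1+\lfloor\log n/\log r\rfloor$, and define
\[
Z_v=\sqrt{m_v}\,(\bar Y_v-\mu_0),\qquad a_v=\exp\{-\max(Z_v,0)^2/(2r)\},
\]
\begin{equation}\label{eq:score}
\Lambda_v=\begin{cases}rLn\,a_v/m_v,&a_v\le L^{-2},\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
Let $\mathcal D(t)$ consist of the nodes with score at most $t$ that have no such ancestor. With the thresholds \eqref{eq:t}, let $\hat k$ be the largest $k\ge1$ such that $|\mathcal D(t_k)|\ge k$. The \emph{driver procedure} reports $\mathcal D(t_{\hat k})$, or nothing if there is no such $k$.

\begin{theorem}
Under \eqref{eq:subg}, the scores \eqref{eq:score} satisfy (C1) and (C2). The list reported by the driver procedure satisfies $\Pr(\FDP>\gamma)\le\alpha$ and has FDR at most $\gamma+(1-\gamma)\alpha$.
\end{theorem}

See Appendix A.5 for the proof. As in the multiscale tests of D\"umbgen and Spokoiny (2001), the multiplicity charged to a node depends on its size. It does not depend on the shape of the tree.

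\section{Theoretical Studies}

\subsection{Error Rates Among Driver Nodes}

We first show that control over all detected nodes gives no useful control over drivers.

\begin{proposition}
Let the root have two children, each with $m$ leaves. Suppose that the leaves of the first child are associated and have $p$-value zero, while those of the second are null with independent uniform $p$-values. Apply the weighted procedure of Li et al.\ (2019) at level $q$ with its default settings. As $m\to\infty$, the FDR among the detected driver nodes is at least $1-2q-o(1)$.
\end{proposition}

The proof is in Appendix A.6. The false drivers here are null leaves, so they are false under the global, modified and conjunction null hypotheses of that paper alike. This does not contradict its theorems, which count all detections.

\subsection{Power to Pinpoint Driver Nodes}

A true driver is \emph{pinpointed} if that exact node appears on the reported list. Let $s\ge1$ be the number of true drivers, and call $\delta_v=\sqrt{m_v}\,(\bar\mu_v-\mu_0)$ the strength of driver $v$. The driver procedure knows neither $s$ nor the sizes of the drivers. Write $\log_+x=\max(\log x,0)$.

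\begin{theorem}
(a) Fix $\alpha$ and $\gamma$, use the default $\alpha_j$, and assume \eqref{eq:subg}. Suppose that every true driver satisfies
\[
\delta_v\ge\sqrt{2\log_+\frac{n}{s\,m_v}}+4\sqrt{\log\log n}.
\]
Then the expected fraction of true drivers pinpointed by the driver procedure tends to one as $n\to\infty$, uniformly over all trees and all such distributions.

(b) Let $Y_i\sim N(\mu_i,1)$ independently. Let the root have $sx$ children, each with $m$ leaves, where the integer $x=n/(sm)$ tends to infinity. Fix $\epsilon\in(0,1)$. Consider any procedure that selects among these children with FDR at most $q$ for all means. There is a configuration in which $s$ of the children are the true drivers, each of strength $(1-\epsilon)\sqrt{2\log x}$, and the expected fraction pinpointed is at most $q+o(1)$.
\end{theorem}

Appendix A.7 contains the proof. The two strengths agree to first order when $\log x/\log\log n\to\infty$. In that regime, the driver procedure does as well as a procedure that is told which level of the tree to search. Part (b) is a version of the known boundary for sparse Gaussian sequences (Arias-Castro and Chen, 2017; Abraham, Castillo and Roquain, 2024). Part (a) reaches that boundary on every tree, including unbalanced trees in which the number of clades of size about $m$ is of order $n$ instead of $n/m$.

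\section{Discussion}

On a chordal dependency graph, one summary of the null distribution bounds the whole upper tail of the number of non-overlapping errors. That summary may be the FWER or the mean number of errors. The adjusted $p$-values of a tree scan or interval scan can therefore be reused for FDR control, whatever statistics produced them. When the complete null law is known, one could instead simulate the tails of the count directly. Theorem 1 bounds the outcome of any such simulation. It also applies when only adjusted $p$-values or an analytic bound are available, as for the composite null hypotheses of Section 2.6.

Our results have limitations. Dependence between leaves must be represented by a known graph, and discoveries joined by an edge cannot both be reported. Unknown correlation among all taxa is not covered. The conditions concern the exact calibration, so they do not account for Monte Carlo error or for a calibration estimated from permutations of the same data. We have not carried out simulations or a data analysis, and the constants in \eqref{eq:score} have not been tuned for small trees.

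One mathematical question remains open here. We do not know whether, for increasing events of independent variables, Theorem 4 holds with $\sum_c\lambda_c$ replaced by $-\log\Pr(N=0)$. That would extend the FWER calibration to every pattern of overlap. For disjoint paths in percolation, such a bound is contained in Conjecture 10.2 of Gladkov (2024).

\section*{Appendix}

\subsection*{A.1 Proof of Theorem 1}

Fix an order in which the later neighbors of each vertex are mutually adjacent. Every $W\subseteq V$ inherits this order. Let $N(W)$ be the count of Theorem 1 for $W$, and let $D(W)$ be the event that no $A_w$ with $w\in W$ occurs. Put $\lambda(W)=-\log\Pr\{D(W)\}$ and $\nu(W)=\E N(W)$. In statements about $\lambda$ we assume $\lambda(V)<\infty$, since \eqref{eq:a} is otherwise trivial.

The \emph{greedy rule} on $W$ visits its vertices in order. It selects $v$ if $A_v$ occurs and no neighbor of $v$ has been selected. The selected vertices are compatible. Every vertex whose event occurs is either selected or a later neighbor of a selected vertex. A compatible list contains at most one vertex from the set formed by a selected vertex and its later neighbors. Hence the rule selects exactly $N(W)$ vertices. If $U$ is an initial segment of $W$, it selects $N(W)-N(U)$ of them from $W\setminus U$.

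For $v\in W$, let $U_v=\{w\in W:w\le v\}$, and let $C$ be the connected component of $v$ in the graph induced on $U_v$. Let $W'$ consist of the vertices of $W$ that are neither in $C$ nor adjacent to $C$. Put $U'=U_v\setminus C$, which is the initial segment $\{w\in W':w<v\}$ of $W'$. The following lemma shows that each selection acts as a renewal.

\begin{lemma}
(i) The event that $v$ is selected is determined by $\{A_w:w\in C\}$, and this collection is independent of $\{A_w:w\in W'\}$.

(ii) If $v$ is selected, exactly $N(W')-N(U')$ vertices are selected after it.

(iii) For $f=\lambda$ and for $f=\nu$, we have $0\le f(W')-f(U')\le f(W)-f(U_v)$.
\end{lemma}

\begin{proof}
The greedy rule acts separately on the components of $U_v$, and no edge joins $C$ to $W'$. This proves (i).

For (ii), let $w\in W\setminus(C\cup W')$. Since $w$ is adjacent to $C$ but is not in $C$, we have $w>v$. Take a shortest path from $w$ to $v$ whose vertices other than $w$ lie in $C$. If the path has an interior vertex, then its earliest vertex is interior. The two neighbors of that vertex on the path are later, hence adjacent, and the path can be shortened. So $w$ is a later neighbor of $v$, and it is not selected when $v$ is. Since vertices of $C$ cannot block vertices of $W'$, the selections in $W'$ are then those of the greedy rule run on $W'$ alone. This proves (ii).

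Both choices of $f$ are nondecreasing in the set and additive over two disjoint sets with no edge between them. Thus $f(U_v)=f(C)+f(U')$ and $f(W)\ge f(C)+f(W')$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem 1]
We show by induction on $k$ that, for every $W\subseteq V$ and every initial segment $U$ of $W$,
\begin{align}
\Pr\{N(W)\ge k\mid D(U)\}&\le F_k\{\lambda(W)-\lambda(U)\},\tag{A1}\\
\E\binom{N(W)-N(U)}{k}&\le\frac{\{\nu(W)-\nu(U)\}^k}{k!}.\tag{A2}
\end{align}
Taking $W=V$ and $U=\emptyset$ then gives \eqref{eq:a} and \eqref{eq:b}, and summing \eqref{eq:a} over $k$ gives $\nu\le\lambda$. Both claims are trivial for $k=0$. Let $k\ge1$. List $W\setminus U$ as $v_1<\cdots<v_d$, and write $U_j=U\cup\{v_1,\ldots,v_j\}$ for $0\le j\le d$.

For (A1), put $x_j=\lambda(U_j)-\lambda(U)$ and $x=x_d$. The events $E_j=D(U_{j-1})\cap A_{v_j}$ partition $D(U)\cap\{N(W)\ge1\}$, and
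\[
\Pr\{E_j\mid D(U)\}=e^{-x_{j-1}}-e^{-x_j}.
\]
Apply Lemma 1 with $v=v_j$. On $E_j$, the vertex $v$ is the first selection and $N(U')=0$, so $N(W)=1+N(W')$. Moreover, $E_j$ is the intersection of $D(U')$ with $A_v\cap D(C\setminus\{v\})$, and the latter event is independent of all the events indexed by $W'$. Therefore
\begin{align*}
\Pr\{E_j,\ N(W)\ge k\}
&=\Pr(E_j)\Pr\{N(W')\ge k-1\mid D(U')\}\\
&\le\Pr(E_j)\,F_{k-1}(x-x_j),
\end{align*}
by the induction hypothesis and Lemma 1(iii). Since $F_{k-1}$ is nondecreasing, the left side of (A1) is at most
\[
\sum_{j=1}^d\int_{x_{j-1}}^{x_j}e^{-y}F_{k-1}(x-y)\,dy=F_k(x).
\]
The equality follows by conditioning on the first point of a unit-rate Poisson process.

For (A2), now put $x_j=\nu(U_j)-\nu(U)$ and $x=x_d$. Vertex $v_j$ is selected with probability $x_j-x_{j-1}$. Count the $k$-subsets of the selected vertices in $W\setminus U$ according to their earliest member. By Lemma 1(i) and (ii), the expected number with earliest member $v=v_j$ is
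\[
(x_j-x_{j-1})\,\E\binom{N(W')-N(U')}{k-1}.
\]
By the induction hypothesis and Lemma 1(iii), the sum over $j$ is at most
\[
\sum_{j=1}^d(x_j-x_{j-1})\frac{(x-x_j)^{k-1}}{(k-1)!}
\le\int_0^x\frac{(x-y)^{k-1}}{(k-1)!}\,dy=\frac{x^k}{k!}.\qedhere
\]
\end{proof}

\subsection*{A.2 Proof of Theorem 2}

By (C1), (C2), \eqref{eq:b} and Markov's inequality,
\begin{equation}
\Pr\{N(t)\ge j\}\le t^k/(j)_k,\qquad 1\le k\le j.\tag{A3}
\end{equation}
Let $S=\sup_{t>0}N(t)/t$. An admissible list of length $k$ has at most $N(qk)$ false entries, so its FDP is at most $\min(1,qS)$. If $S>1/c$, then $N(cj)\ge j$ for some $j\ge1$. Since $j^j/j!\le e^{j-1}$, we obtain, for $0<c<1/e$,
\[
\Pr(S>1/c)\le\sum_{j\ge1}\frac{(cj)^j}{j!}\le\frac{c}{1-ec}.
\]
With $c_0=1/(e+1)>q$, it follows that
\begin{align*}
\E\min(1,qS)&=q\int_q^\infty\Pr(S>1/c)\,\frac{dc}{c^2}
\le q\int_q^{c_0}\frac{dc}{c(1-ec)}+\frac q{c_0}\\
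&=q\Big\{\log\frac{1-eq}{q}+e+1\Big\}.
\end{align*}
This proves the upper bound.

For the lower bound, let the root have children $u_1,\ldots,u_d$. Give each $u_k$ one null leaf $v_k$ and one non-null leaf, and let all inner nodes be non-null. Independently, give $v_k$ the score $qk$ with probability $q$, and $\infty$ otherwise. Give $u_k$ the score $q(k+1)$ for $k<d$. All other scores are infinite. Conditions (C1) and (C2) hold.

For $k\le d$, the number of lowest nodes with score at most $qk$ is $k-1+\I(\Lambda_{v_k}<\infty)$. For $k>d$, it is at most $d$. The procedure thus uses the largest $k$ with $\Lambda_{v_k}<\infty$ and reports $k$ nodes, including $v_k$. Its FDR is at least
\[
\sum_{k=1}^d\frac{q(1-q)^{d-k}}{k}\ge q(1-dq)\log d .
\]
Taking $d=\lfloor1/\{q\log(1/q)\}\rfloor$ completes the proof.\qed

\subsection*{A.3 Proof of Theorem 3}

(a) Inequality (A3) gives $\Pr\{N(g_j)\ge j\}\le\alpha_j$. For gamma quantiles the same bound follows from \eqref{eq:a} and (C3), because $F_j$ is the $\mathrm{Gamma}(j,1)$ distribution function. With probability at least $1-\alpha$, therefore, $N(g_j)\le j-1$ for every $j$. For each $k$ we have $t_k=g_j$ for some $j\le\gamma k+1$. On this event, an admissible list of length $k$ has at most $j-1\le\gamma k$ false entries. The FDR bound follows because the FDP is at most one.

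(b) Clearly $g_j\le j$. For $\epsilon\in(0,1)$, taking $k=\lceil\epsilon j\rceil$ gives $g_j\ge\alpha_j^{1/(\epsilon j)}(1-\epsilon)j$. Hence $g_j/j\to1$. The gamma quantile is at least $g_j$, since a Poisson variable with mean $t$ satisfies (A3). It is at most $j$ for large $j$, since $F_j(j)\to1/2$ and $\alpha_j\to0$. In either case $t_k/k\to\gamma$.

(c) Take a graph without edges. Let $m$ true nulls have independent exponential scores with mean $m$, so that (C3) holds, and let $m$ non-nulls have score zero. Fix $0\le b<\min(\gamma^*,1)$, or $b=0$ if $\gamma^*=0$. Take $k\le m$ with $t_k\ge bk$.

If the smallest positive score is at most $t_1$, report that hypothesis alone. Otherwise report the hypotheses with scores in $(0,bk]$, up to $k$ of them, and fill the list to length $k$ with hypotheses of score zero. The list is admissible. Let $m\to\infty$, and then let $k\to\infty$ along the indices with $t_k\ge bk$. The number of scores in $(0,bk]$, divided by $k$, tends to $b$ in probability. Hence
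\[
q\ge1-e^{-t_1}+e^{-t_1}b.
\]
Let $b$ increase to $\min(\gamma^*,1)$. As $q<1$, we obtain $\gamma^*<1$ and \eqref{eq:trade}.

Conversely, suppose that \eqref{eq:trade} is strict. Set $\gamma=\gamma^*$, $\alpha=(q-\gamma)/(1-\gamma)$ and $\alpha_1=1-e^{-t_1}<\alpha$. Take $\alpha_j=2(\alpha-\alpha_1)/\{j(j+1)\}$ for $j\ge2$, and apply (a) and (b).\qed

\subsection*{A.4 Proof of Theorem 4}

For $i=1,\ldots,n$ in turn, replace $X_i$ by independent copies, one for each class. At each stage, call a list compatible if no two of its events use the same variable. We show that a replacement cannot decrease $\Pr(N\ge k)$.

Condition on all variables other than $X_i$ and its copies. Before the replacement, each compatible list of length $k$ has at most one member that uses $X_i$. All its events occur exactly when $X_i$ belongs to a certain upper set of $\mathbb R$, possibly empty or the whole line. There are finitely many such sets and they are nested, so one list has the largest. After the replacement, that list is still compatible and has the same conditional probability of occurring. This proves the claim.

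At the end, the count is a sum of independent variables distributed as the counts of the separate classes. So $N$ is stochastically at most this sum. The first bound follows from \eqref{eq:a} and the additivity of Poisson laws. The second follows from \eqref{eq:b}, the monotonicity of $(j)_k$ in $j\ge0$, and the identity $(a+b)_k=\sum_{l=0}^k\binom kl(a)_l(b)_{k-l}$.\qed

\subsection*{A.5 Proof of Theorem 5}

Assign node $v$ to size class $l\in\{1,\ldots,L\}$ if $r^{l-1}\le m_v<r^l$. Since $r<2$, no clade of class $l$ contains two disjoint clades of that class. The class is therefore a union of at most $n/r^{l-1}$ chains of nested clades, one for each of its highest nodes.

\begin{lemma}
For a chain within one size class and any $a>0$, the probability that some null node of the chain has $a_v\le a$ is at most $a$.
\end{lemma}

\begin{proof}
We may assume $a<1$. Put $z=\sqrt{2r\log(1/a)}$. A null node of class $l$ with $a_v\le a$ has $Z_v\ge z$, so the sum of $Y_i-\mu_i$ over its leaves is at least $y=zr^{(l-1)/2}$. Along the chain, these are partial sums of one sequence with fewer than $r^l$ terms. Doob's inequality and \eqref{eq:subg} bound the probability by
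\[
\inf_{\theta>0}\exp(-\theta y+\theta^2r^l/2)=\exp\{-z^2/(2r)\}=a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 5]
Condition (C1) holds by Section 2.1. In class $l$, $\Lambda_v\le t$ implies $a_v\le tr^{l-1}/(Ln)$. A compatible list contains at most one node of each chain. By Lemma 2,
\[
\E N(t)\le\sum_{l=1}^L\frac n{r^{l-1}}\cdot\frac{tr^{l-1}}{Ln}=t .
\]
The reported list is compatible and has at least $\hat k$ members. Since $t_k$ is nondecreasing, it is admissible, and Theorem 3(a) applies.
\end{proof}

\subsection*{A.6 Proof of Proposition 1}

At level $l$, the procedure of Li et al.\ is a step-down test whose $j$th threshold has odds
\[
\min\bigg\{q_l\,\frac{D_{l-1}+\sum_{k\le j}\omega_{(k)}}{\sum_{k\ge j}\omega_{(k)}},\ \frac37\bigg\}.
\]
Here $D_{l-1}$ counts earlier detections, and the sorted weights $\omega_{(k)}\ge1$ count the nodes decided by each test. Our tree has $M=2m+3$ nodes, and the default budgets are $(q_1,q_2,q_3)=(2m,2,1)q/M$. The weights at level 1 sum to $M$.

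All $m$ zero $p$-values are rejected, so the first child is detected. The next threshold has odds at least $\min\{q_1(m+1)/(m+3),3/7\}\ge q/5$. The thresholds are nondecreasing and never exceed $0.3$. Hence the number $V_0$ of detected null leaves tends to infinity in probability, and with probability tending to one some null leaf remains undetected.

Given the level-1 decisions, the undetected $p$-values are independent and uniform above the threshold at which testing stopped. The procedure rescales them and combines them by Stouffer's method, so the $p$-value of the second child is conditionally uniform. Its weight is 2, and its threshold has odds at most $q_2(D_1+2)/2\le q$. If it is not detected, the rescaled $p$-value of the root is again conditionally uniform, and its threshold has odds at most $q_3(D_2+1)\le q$.

With probability at least $1-2q-o(1)$, neither node is detected. The drivers are then the first child and $V_0$ null leaves. Their FDP is $V_0/(V_0+1)$, which tends to one in probability.\qed

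\subsection*{A.7 Proof of Theorem 6}

(a) Put $k=\lceil s/2\rceil$ and $x_v=\log_+\{n/(sm_v)\}$. By Theorem 3(b), $t_k\ge cs$ for a constant $c\in(0,1)$ that depends only on $\alpha$ and $\gamma$. From \eqref{eq:score}, $\Lambda_v\le t_k$ holds if $Z_v\ge0$ and
\[
Z_v^2\ge2r\{x_v+2\log L+\log(2/c)\}.
\]
We have $rx_v\le x_v+1$ and $L\le1+2(\log n)^2$. For large $n$, the right side is therefore at most $2x_v+9\log\log n$. It suffices that $Z_v\ge\sqrt{2x_v}+3\sqrt{\log\log n}$. By \eqref{eq:subg}, a true driver fails this inequality with probability at most $(\log n)^{-1/2}$.

The ancestors of a true driver are null and form at most one chain in each size class. By Lemma 2, the probability that one of them has a finite score is at most $L\cdot L^{-2}$.

Call a true driver \emph{good} if its score is at most $t_k$ and all its ancestors have infinite scores. Each is good with probability at least $1-\epsilon_n$, where $\epsilon_n=(\log n)^{-1/2}+1/L$. By Markov's inequality, at least $k$ are good with probability at least $1-2\epsilon_n$. In that case $\hat k\ge k$ and every good driver is reported. The expected fraction missed is at most $3\epsilon_n\to0$.

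(b) Let $\delta=(1-\epsilon)\sqrt{2\log x}$. Divide the children into $s$ groups of size $x$, and independently choose one child uniformly from each group. Give the leaves of chosen children mean $\mu_0+\delta/\sqrt m$, and all other leaves mean $\mu_0-\delta/\{(x-1)\sqrt m\}$. The root is null, so the chosen children are the true drivers.

The variables $W_b=Z_b+\delta/(x-1)$ are independent normal with unit variance. Their mean is $\Delta=\delta x/(x-1)$ for drivers and zero otherwise. Given all the data, the posterior probability $\rho_b$ that child $b$ is a driver is proportional within its group to $e^{\Delta W_b}$.

Put $z=(1-\epsilon/2)\sqrt{2\log x}$. In a given group, the driver has $W_b\le z$ with probability tending to one. The number of other children with $W_b\ge z$ is binomial with mean tending to infinity. Hence the value $\rho^*$ of $\rho_b$ at the driver tends to zero in probability.

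Fix $\eta\in(0,1)$ and let $\mathcal B=\{b:\rho_b>\eta\}$. Then
\[
\eta\,\E|\mathcal B|\le\E\sum_{b\in\mathcal B}\rho_b=s\Pr(\rho^*>\eta)=o(s).
\]
If the reported list has $|\R|\ge\eta s$, its posterior expected FDP is at least $1-\eta-|\mathcal B|/(\eta s)$. FDR control gives $(1-\eta)\Pr(|\R|\ge\eta s)\le q+o(1)$. Averaged over configurations, the expected fraction pinpointed is thus at most $\eta+q/(1-\eta)+o(1)$. Since $\eta$ is arbitrary, this average is at most $q+o(1)$, and some configuration does not exceed the average.\qed

\section*{References}
{\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}

Abraham, K., Castillo, I., and Roquain, E. (2024), ``Sharp multiple testing boundary for sparse sequences,'' \emph{Annals of Statistics}, 52.

Aldous, D. (1989), \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer.

Arias-Castro, E., and Chen, S. (2017), ``Distribution-free multiple testing,'' \emph{Electronic Journal of Statistics}, 11.

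Barlow, R. E., and Proschan, F. (1975), \emph{Statistical Theory of Reliability and Life Testing}, Holt, Rinehart and Winston.

Baron, J. D., and Kahn, J. (2019), ``A natural extension of the BK inequality,'' arXiv:1905.02883.

Benjamini, Y., and Hochberg, Y. (1995), ``Controlling the false discovery rate: a practical and powerful approach to multiple testing,'' \emph{Journal of the Royal Statistical Society B}, 57.

Blanchard, G., Neuvial, P., and Roquain, E. (2020), ``Post hoc confidence bounds on false positives using reference families,'' \emph{Annals of Statistics}, 48.

Dohmen, K. (2010), ``Lower bounds for the probability of a union via chordal graphs,'' arXiv:1004.3416.

D\"umbgen, L., and Spokoiny, V. G. (2001), ``Multiscale testing of qualitative hypotheses,'' \emph{Annals of Statistics}, 29.

Fulkerson, D. R., and Gross, O. A. (1965), ``Incidence matrices and interval graphs,'' \emph{Pacific Journal of Mathematics}, 15.

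Gablenz, P., and Sabatti, C. (2023), ``Catch me if you can: signal localization with knockoff e-values,'' arXiv:2306.09976.

Gavril, F. (1974), ``The intersection graphs of subtrees in trees are exactly the chordal graphs,'' \emph{Journal of Combinatorial Theory B}, 16.

Genovese, C. R., and Wasserman, L. (2006), ``Exceedance control of the false discovery proportion,'' \emph{Journal of the American Statistical Association}, 101.

Gladkov, N. (2024), ``Percolation inequalities and decision trees,'' arXiv:2408.08457.

Janson, S. (1990), ``Poisson approximation for large deviations,'' \emph{Random Structures and Algorithms}, 1.

Katsevich, E., Sabatti, C., and Bogomolov, M. (2023), ``Filtering the rejection set while preserving false discovery rate control,'' \emph{Journal of the American Statistical Association}, 118.

Kulldorff, M., Fang, Z., and Walsh, S. J. (2003), ``A tree-based scan statistic for database disease surveillance,'' \emph{Biometrics}, 59.

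Li, Y., Hu, Y.-J., and Satten, G. A. (2019), ``A bottom-up approach to testing hypotheses that have a branching tree dependence structure, with false discovery rate control,'' arXiv:1903.06850.

Marshall, A. W., and Proschan, F. (1972), ``Classes of distributions applicable in replacement with renewal theory implications,'' \emph{Proceedings of the Sixth Berkeley Symposium}, 1.

Nguyen, D. T., and Fithian, W. (2025), ``Controlling the false discovery rate under a non-parametric graphical dependence model,'' arXiv:2506.24126.

Pegden, W. (2012), ``The lefthanded local lemma characterizes chordal dependency graphs,'' arXiv:1204.5922.

Siegmund, D. O., Zhang, N. R., and Yakir, B. (2011), ``False discovery rate for scanning statistics,'' \emph{Biometrika}, 98.

Su, W. J. (2018), ``The FDR-linking theorem,'' arXiv:1812.08965.

van den Berg, J., and Kesten, H. (1985), ``Inequalities with applications to percolation and reliability,'' \emph{Journal of Applied Probability}, 22.

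Westfall, P. H., and Young, S. S. (1993), \emph{Resampling-Based Multiple Testing}, Wiley.

Yekutieli, D. (2008), ``Hierarchical false discovery rate-controlling methodology,'' \emph{Journal of the American Statistical Association}, 103.

}
\end{document}
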